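\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{dfs}{Definition}[section]
\newtheorem{lms}[dfs]{Lemma}
\newtheorem{thms}[dfs]{Theorem}
\newtheorem{props}[dfs]{Proposition}
\newtheorem{qus}[dfs]{Question}
\newtheorem{cors}[dfs]{Corollary}
\newcommand{\dn}{\dim_{\mathrm{nuc}}}
\newcommand{\her}{\mathrm{her}}
\newcommand{\Cu}{\mathrm{Cu}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\cl}[1]{\langle #1\rangle}

\begin{document}

\title[Full orthogonal elements and nuclear dimension]{Full orthogonal elements in $C^*$-algebras of finite nuclear dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nuclear dimension, Cuntz semigroup, radius of comparison}
\subjclass[2020]{Primary 46L05, Secondary 46L35, 46L80}

\begin{abstract}
Robert and Tikuisis asked whether a $C^*$-algebra of finite nuclear dimension with no elementary quotient must contain two almost full orthogonal elements. This was known in the absence of purely infinite simple quotients and, recently, in the absence of elementary subquotients. We prove it in general: in nuclear dimension $m$ it is enough to exclude representations of dimension at most $2m+2$. The proof sets the linear growth of dimension in a tensor power against the exponential growth of rank. We deduce that the stable range theorem for vector bundles has an analogue in the Cuntz semigroup of every algebra of finite nuclear dimension, and that a dimension-rank ratio bounds the radius of comparison. Among algebras of locally finite nuclear dimension, the simple ones are shown to be stably finite or purely infinite, and the unital ones without tracial states to be properly infinite and $\mathrm{K}_1$-injective.
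\end{abstract}

\maketitle

\section{Introduction}

A vector bundle whose rank is large compared with the dimension of its base has many sub-bundles. In \cite{To1}, Toms built on this fact an invariant of AH algebras, the dimension-rank ratio. He showed that it limits the failure of comparison in ordered $\mathrm{K}$-theory, and proposed the radius of comparison as its abstract counterpart. He also observed that the ratio collapses under tensor products, because dimensions add while ranks multiply (\cite[Proposition 2.2]{To1}). Here we apply these ideas to algebras which need not have homogeneous building blocks. The part of the rank is played by
\[
R(A)=\text{the least dimension of a non-zero representation of }A,
\]
with $R(A)=\infty$ if $A$ has no finite-dimensional representation. The part of the dimension is played by the following invariant.

\begin{dfs}[Winter and Zacharias, \cite{WZ}]\label{nd}
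A $C^*$-algebra $A$ has nuclear dimension at most $m$, written $\dn(A)\le m$, if for every finite $G\subseteq A$ and $\epsilon>0$ there are finite-dimensional algebras $F_0,\dots,F_m$ and completely positive contractions $\psi_i:A\to F_i$ and $\phi_i:F_i\to A$, with each $\phi_i$ of order zero, such that
\[
\Big\|a-\sum_{i=0}^m\phi_i\psi_i(a)\Big\|<\epsilon,\quad a\in G.
\]
\end{dfs}

\noindent
Nuclear dimension does not increase on passing to quotients, hereditary subalgebras or stabilisations. Following Winter (\cite{Wi}), $A$ has \emph{locally finite nuclear dimension} if each of its finite subsets is arbitrarily close to a subalgebra of finite nuclear dimension.

The most basic way to split a $C^*$-algebra is to find two orthogonal positive elements which are both full. If the primitive ideal space is not compact one asks for slightly less. Say that $A$ has \emph{two almost full orthogonal elements} if, for each $a$ in its Pedersen ideal, there are two orthogonal positive elements each of which generates a closed ideal containing $a$.

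\begin{qus}[{Robert and Tikuisis, \cite[Question 1.3]{RT}}]\label{rtq}
Suppose that $A$ has finite nuclear dimension and no elementary quotients. Does $A$ have two almost full orthogonal elements?
\end{qus}

Two cases are known. Robert and Tikuisis, developing a construction of Winter, gave a positive answer when $A$ has no purely infinite simple quotient (\cite[Lemma 3.4]{RT}). They take an element of small trace together with its complement, and they show that this construction can fail without a finiteness assumption (\cite[Example 3.5]{RT}). In another direction, a recent preprint of OpenAI proves that a separable algebra of finite nuclear dimension with no elementary \emph{sub}quotient absorbs the Jiang-Su algebra $\mathcal Z$ (\cite{O1}), which answers the question for such algebras. Neither result reaches algebras having both purely infinite quotients and elementary subquotients. These need have no tracial states, and they are never $\mathcal Z$-stable.

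We answer Question \ref{rtq} affirmatively, under the weaker hypothesis that $\dn(A)\le m$ and $R(A)\ge 2m+3$ (Theorem \ref{main}). The splitting lemma behind this result also yields a comparison theorem for every algebra of nuclear dimension at most $m$ (Theorem \ref{range}): if $a$ lies in the ideal generated by $c$, and
\[
d_\tau(a)+18(m+1)^3\,d_\tau(c)\le d_\tau(b)
\]
for all lower semicontinuous quasitraces $\tau$, then $a$ is Cuntz subequivalent to $b$. Robert's theorem (\cite{Ro1}) gives subequivalence to a sum of $m+1$ copies of $b$. Robert and Tikuisis obtained a single copy when $d_\tau(b)$ exceeds a large \emph{multiple} of $d_\tau(a)$ and no simple subquotient is purely infinite (\cite[Theorem 3.7]{RT}). Comparison across a small gap was known for recursive subhomogeneous algebras (\cite{To2}, with a better constant) and for algebras of finite nuclear dimension with the Global Glimm Property (\cite{APTV}). For unital $A$ with stably finite quotients, our theorem bounds the radius of comparison by a dimension-rank ratio:
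\begin{equation}\label{rc}
\mathrm{rc}(A)\le \frac{36\,(\dn(A)+1)^4}{R(A)}.
\end{equation}

When $R(A)=\infty$ the value of the dimension no longer matters, and this lets us pass to locally finite nuclear dimension. We show that a simple algebra in this class is stably finite or purely infinite, which was known for finite nuclear dimension (\cite[Theorem 5.4]{WZ}). We also show that properly infinite unital algebras in this class are $\mathrm K_1$-injective, answering for them a question of Blanchard, Rohde and R{\o}rdam (\cite{BRR}). Both statements fail for general $C^*$-algebras (\cite{R1}, \cite{PI}).

The principle that many commuting algebras without characters should produce full orthogonal elements is not ours. It goes back to Dadarlat and Toms (\cite{DT}) and to Kirchberg and R{\o}rdam (\cite{KR}), and for tensor powers it is now a consequence of a theorem of OpenAI (\cite{O2}). In our setting the central sequence algebra may have characters. We can arrange approximately central non-commutativity only on a small piece of each simple quotient, so we prove the form of the principle that we need from scratch. No result of \cite{O1} or \cite{O2} is used.

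Section 2 contains the count of dimension against rank. Section 3 applies it to unital algebras, and Section 4 answers Question \ref{rtq}. The comparison theorem is proved in Section 5, and locally finite nuclear dimension is treated in Section 6.

\section{Dimension against rank in a tensor power}

Given pairs $u_j=(u_j^0,u_j^1)$ of vectors in $\mathbb R^d$, $1\le j\le N$, and $s\in\{0,1\}^N$, write
\[
u^s=u_1^{s_1}\otimes\cdots\otimes u_N^{s_N}\in(\mathbb R^d)^{\otimes N}.
\]
The tuple $u$ depends on $2dN$ parameters. If each pair is linearly independent, then the $u^s$ span a space of dimension $2^N$. A random functional is therefore so unlikely to have constant sign on the $u^s$ that one functional will serve for every $u$.

\begin{lms}\label{tensor}
Let $P$ be a compact set of linearly independent pairs in $\mathbb R^d$. There are $N\in\mathbb N$ and $T\in(\mathbb R^d)^{\otimes N}$ such that, for every $u\in P^N$,
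\[
\max_s\,\langle T,u^s\rangle\ge1\quad\text{and}\quad\min_s\,\langle T,u^s\rangle\le-1.
\]
\end{lms}

\begin{proof}
Since $T$ can be rescaled, we may assume that the pairs consist of unit vectors. There is $\rho<1$ bounding the modulus of the inner product of each pair. Put $\theta=(1+\rho)/2$. For $u\in P^N$, the Gram matrix of the $u^s$ is a tensor product of $N$ matrices of norm at most $1+\rho$. By the Cauchy--Schwarz inequality, the function
\[
f_u(T)=2^{-N}\sum_s\max\{\langle T,u^s\rangle,0\}
\]
is Lipschitz with constant $\theta^{N/2}$.

Let $T$ be a standard Gaussian vector. The mean of $f_u(T)$ is $(2\pi)^{-1/2}>3/8$. An $L$-Lipschitz function of $T$ falls $t$ below its mean with probability at most $\exp(-t^2/2L^2)$ (\cite[Theorem 5.6]{BLM}), so
\begin{equation}\label{gauss}
\mathbb P\big(f_u(T)\le 1/4\big)\le\exp(-\theta^{-N}/128).
\end{equation}
The same holds for $-T$.

Put $\eta=(16Nd^{N/2})^{-1}$, and measure the distance between two pairs by the larger of the two Euclidean distances. Then $P$ has an $\eta$-dense subset $P_0$ with at most $(3/\eta)^{2d}$ elements, so that $|P_0^N|\le\exp(O(N^2))$. By Markov's inequality, $\|T\|\le2d^{N/2}$ with probability at least $3/4$. For large $N$, (\ref{gauss}) therefore gives a $T$ with $\|T\|\le 2d^{N/2}$ and $f_v(\pm T)>1/4$ for all $v\in P_0^N$.

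For each $u\in P^N$ there is $v\in P_0^N$ with $\|u^s-v^s\|\le N\eta$ for all $s$. Hence $f_u(\pm T)>1/8$, and $8T$ has the required property.
\end{proof}

\section{Unital algebras without finite-dimensional representations}

To use Lemma \ref{tensor} we need approximately central elements whose \emph{number} is fixed in advance. This is what finite nuclear dimension provides. Throughout this section,
\[
\delta=\frac1{8(m+1)}.
\]

Write $\her(a)=\overline{aAa}$. Call $x$ \emph{square-zero} if $x^2=0$. Every non-commutative $C^*$-algebra contains a non-zero square-zero element. Cones over matrix algebras are projective (\cite{Lo}), so square-zero contractions lift from quotients.

In an approximation as in Definition \ref{nd}, call a simple summand $\beta\cong\M_r$ of $F_i$ a \emph{block of colour $i$}. Let $\psi_\beta$ be the corresponding component of $\psi_i$, and put $c_\beta=\phi_i(e^\beta_{11})$. By the structure of order zero maps, we may identify $\her(\phi_i(1_\beta))$ with $\her(c_\beta)\otimes\M_r$ so that $\phi_i(w)=c_\beta\otimes w$ for $w\in\beta$. These subalgebras are orthogonal for distinct blocks of one colour, and $\|\pi(y\otimes w)\|=\|\pi(y)\|\,\|w\|$ for every representation $\pi$. Thus, if a contraction $a$ is approximated to within $1/4$ and $\|\pi(a)\|\ge1/2$, then
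\begin{equation}\label{block}
\|\pi(c_\beta)\|\,\|\psi_\beta(a)\|\ge2\delta\quad\text{for some block }\beta.
\end{equation}
Both factors are then at least $2\delta$.

\begin{lms}\label{few}
Let $\dn(E)\le m$, and let $x_1,\dots,x_n\in E$ be square-zero contractions. There are square-zero contractions $y_0,\dots,y_m\in E$ such that $\max_j\|\pi(y_j)\|\ge2\delta$ for every representation $\pi$ with $\max_l\|\pi(x_l)\|\ge1/2$.
\end{lms}

\begin{proof}
Choose $0<\epsilon\le1/4$ with $(2\epsilon)^{1/4}<2\delta$, and approximate all the $x_l$, $x_l^*x_l$ and $x_lx_l^*$ to within $\epsilon$. Let $\beta$ be a one-dimensional block, let $x=x_l$, and put $t=|\psi_\beta(x)|^2c_\beta$. Then
\[
t\le\psi_\beta(x^*x)c_\beta\le x^*x+\epsilon=:p,
\]
and likewise $t\le xx^*+\epsilon=:q$. Since $x^*x$ and $xx^*$ are orthogonal,
\[
\|t\|^2\le\|t^{1/2}pt^{1/2}\|=\|p^{1/2}tp^{1/2}\|\le\|pq\|\le2\epsilon.
\]
Hence $\|c_\beta\|\,|\psi_\beta(x)|\le\|t\|^{1/2}<2\delta$. So the block which (\ref{block}) provides for $x_l$ is never one-dimensional. Let $y_j$ be the sum of the elements $c_\beta\otimes e_{12}$ over the blocks of colour $j$ which are not one-dimensional.
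\end{proof}

For the rest of the section $B$ is unital, $\dn(B)\le m$, and $R(B)=\infty$. By a \emph{simple quotient} we mean the quotient map $\pi$ by a maximal ideal. An element of $B$ is full exactly when it is non-zero in every simple quotient. We shall use the following form of compactness.
\begin{itemize}
\item[$(*)$] If $S\subseteq B$ and every simple quotient $\pi$ has $\|\pi(x)\|>1/2$ for some $x\in S$, then a finite subset of $S$ has the same property.
\end{itemize}
Indeed, the elements $(|x|-1/2)_+$ generate $B$ as an ideal, so finitely many of them do.

\begin{lms}\label{central}
Let $G\subseteq B$ be finite and $\epsilon>0$. Let $q_1,\dots,q_n$ be positive contractions such that $\max_l\|\pi(q_l)\|\ge1/2$ for every simple quotient $\pi$. There are $(m+1)^2$ square-zero contractions $z\in B$ such that:
\begin{enumerate}
\item[(i)] $\|zb-bz\|<\epsilon$ for each $z$ and each $b\in G$;
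\item[(ii)] for every simple quotient $\pi$ there are $z$ and $l$ with $\|\pi(zq_l)\|\ge\delta^2$.
\end{enumerate}
\end{lms}

\begin{proof}
We may assume that $\epsilon<\delta^2$, and that $G$ is a self-adjoint set of contractions containing $1$ and the $q_l$. Choose $0<\eta\le1/4$ with $4\sqrt\eta<\epsilon\delta$. Approximate $b$ and $b^*b$ to within $\eta$ for all $b\in G$, and put $\Theta_i=\phi_i\psi_i$.

Represent $B$ faithfully and unitally, and let $\Theta_i=V_i^*\sigma_i(\cdot)V_i$ be a Stinespring dilation. For $b\in G$,
\[
|\sigma_i(b)V_i-V_ib|^2=\Theta_i(b^*b)-\Theta_i(b)^*b-b^*\Theta_i(b)+b^*\Theta_i(1)b.
\]
The sum over $i$ of these positive elements has norm at most $4\eta$. Multiplying $\sigma_i(b)V_i-V_ib$ by $V_i^*$, and doing the same for $b^*$, we get
\begin{equation}\label{rn}
\|\Theta_i(b)-\Theta_i(1)b\|\le2\sqrt\eta,\qquad\|\Theta_i(b)-b\Theta_i(1)\|\le2\sqrt\eta.
\end{equation}

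Put $E_\beta=\her((c_\beta-\delta)_+)$, and call $\beta$ \emph{good} if $\|\psi_\beta(q_l)\|\ge2\delta$ for some $l$. By (\ref{block}), for each simple quotient $\pi$ there is a good $\beta$ with $\pi(E_\beta)\ne0$. As $\pi(B)$ is simple, unital and infinite-dimensional, its hereditary subalgebra $\pi(E_\beta)$ is not commutative. So $E_\beta$ contains a square-zero contraction $x$ with $\|\pi(x)\|=1$.

Select finitely many such $x$ by $(*)$, and apply Lemma \ref{few} in each $E_\beta$. We obtain square-zero contractions $y_{\beta,0},\dots,y_{\beta,m}\in E_\beta$ such that every simple quotient $\pi$ has $\|\pi(y_{\beta,j})\|\ge2\delta$ for some $j$ and some good $\beta$. Define square-zero contractions
\[
z_{ij}=\sum_{\beta\text{ of colour }i}y_{\beta,j}\otimes\psi_\beta(1),\qquad0\le i,j\le m.
\]

Let $g(t)=\min\{t/\delta^2,1/t\}$, with $g(0)=0$. Then $c_\beta g(c_\beta)$ acts as a unit on $E_\beta$. The element $Y=\sum_\beta y_{\beta,j}g(c_\beta)\otimes1$, summed over colour $i$, has norm at most $1/\delta$, and
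\[
Y\Theta_i(b)=\sum_{\beta\text{ of colour }i}y_{\beta,j}\otimes\psi_\beta(b).
\]
In particular $Y\Theta_i(1)=z_{ij}$. By (\ref{rn}), $z_{ij}b$ is at distance less than $\epsilon/2$ from the displayed sum for $b\in G$. By symmetry so is $bz_{ij}$, which proves (i). Taking $b=q_l$ gives $\|\pi(z_{ij}q_l)\|\ge4\delta^2-\epsilon/2$ for suitable $i$, $j$ and $l$, which proves (ii).
\end{proof}

We now apply Lemma \ref{central} repeatedly. Excision of pure states makes the successive applications behave like the factors of a tensor product. A \emph{$\pi$-state} is a state of $B$ which factors through $\pi$.

\begin{props}\label{signs}
There is a constant $C$, depending only on $m$, with the following property. Let $x\in B$ be a self-adjoint contraction and $\eta>0$. Let $\Lambda\subseteq\mathbb R$ be such that for every simple quotient $\pi$ some $\pi$-state maps $x$ into $\Lambda$. Then there is a self-adjoint $h\in B$ with $\|h\|\le C$ such that, for every simple quotient $\pi$, there are $t\in\Lambda$ and $\pi$-states $\omega_+,\omega_-$ with
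\[
|\omega_\pm(x)-t|<\eta,\qquad\omega_+(h)\ge\tfrac12,\qquad\omega_-(h)\le-\tfrac12.
\]
\end{props}

\begin{proof}
Put $d=2(m+1)^2+1$ and $\kappa=\delta^8/8$. Let $P$ be the set of pairs in $\{1\}\times[-1,1]^{d-1}$ whose members are at distance at least $\kappa$. This is a compact set of linearly independent pairs. For $I\in\{1,\dots,d\}^n$, write $u^s(I)$ for the $I$th coordinate of $u^s$. We prove the following by induction.

\begin{itemize}
\item[$(S_n)$] For every $\eta>0$ there are contractions $w_I\in B$, $I\in\{1,\dots,d\}^n$, with this property: for every simple quotient $\pi$ there are $t\in\Lambda$, $u\in P^n$ and $\pi$-states $\omega_s$, $s\in\{0,1\}^n$, such that for all $s$ and $I$,
\[
|\omega_s(x)-t|<\eta,\qquad|\omega_s(w_I)-u^s(I)|<\eta.
\]
\end{itemize}

This will suffice. Take $N$ and $T$ from Lemma \ref{tensor} and put $C=\sum_I|T(I)|$. Apply $(S_N)$ with $\eta$ decreased below $1/(2C)$, and put $h=\mathrm{Re}\sum_IT(I)w_I$. Then $\omega_s(h)$ is within $1/2$ of $\langle T,u^s\rangle$, so two of the $\omega_s$ serve as $\omega_\pm$.

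For $(S_0)$ take $w_\emptyset=1$. Suppose that $(w_I)$ satisfies $(S_n)$ for a given $\eta$, and let $W$ consist of $x$ and the $w_I$. We shall obtain $(S_{n+1})$ with tolerance $5\eta$.

Fix a simple quotient $\pi$, with its data $t$, $u$, $(\omega_s)$. Represent $\pi(B)$ irreducibly and fix a unit vector $\xi$. The image contains no non-zero compact operator, so by Glimm's lemma (\cite[Section 1.4]{BO}) each $\omega_s$ is within $\eta$ on $W$ of a vector state. By Kadison's transitivity theorem, the vector has the form $\pi(v_s)\xi$ for a unitary $v_s\in B$. The pure state $\omega$ of $B$ given by $\xi$ can be excised (\cite{AAP}): there is a positive contraction $p_0$ with $\omega(p_0)=1$ and
\[
\|p_0\big(v_s^*wv_s-\omega(v_s^*wv_s)\big)p_0\|<\eta/4,\qquad w\in W,\ s\in\{0,1\}^n.
\]
Put $p=\min\{2p_0,1\}$ and $q=(2p_0-1)_+$. Then $pq=q$, $\|\pi(q)\|=1$, and
\begin{equation}\label{excise}
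\|p\big(v_s^*wv_s-\omega_s(w)\big)p\|<2\eta,\qquad w\in W,\ s\in\{0,1\}^n.
\end{equation}
This estimate holds in $B$, and so remains available in every other quotient.

By $(*)$, we can choose finitely many of the systems $(t,u,(\omega_s),(v_s),p,q)$ whose elements $q$ satisfy the hypothesis of Lemma \ref{central}. Apply that lemma with $\epsilon<\min\{\eta,\delta^8/4\}$, and with $G$ consisting of all the chosen $v_s$, $v_s^*$, $p$ and $q$. Let $a_1=1$, and let $a_2,\dots,a_d$ be the real and imaginary parts of the resulting elements $z$. Put $w_{I,i}=w_Ia_i$.

Now let $\pi$ be any simple quotient, and represent $\pi(B)$ faithfully and unitally on $H$. There are one of the elements $z$, and one of the chosen systems, such that $\|\pi(zq)\|\ge\delta^2$. Let $H_0=\ker(1-\pi(p))$, which contains the range of $\pi(q)$. We claim that there are unit vectors $\zeta_0,\zeta_1\in H_0$ with
\[
|\langle\pi(z)\zeta_0,\zeta_0\rangle-\langle\pi(z)\zeta_1,\zeta_1\rangle|\ge\kappa.
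\]
If not, then for some scalar $\alpha$ the compression of $\pi(z)-\alpha$ to $H_0$ has numerical radius at most $\kappa$, hence norm at most $2\kappa$. It follows that $\|\pi((z-\alpha)q^2)\|\le2\kappa+\epsilon$. Put $r=\|\pi(zq^2)\|\le1$. Then $r\le|\alpha|+2\kappa+\epsilon$. Multiplying $(z-\alpha)q^2$ on the left by $z$ shows that $|\alpha|r\le2\kappa+\epsilon$. Thus $r^2\le2(2\kappa+\epsilon)<\delta^8$. But $r\ge\|\pi(zq)\|^2\ge\delta^4$, and the claim follows.

For $k=0,1$, let $\rho_k$ be the $\pi$-state given by $\zeta_k$, and put
\[
u^k_{n+1}=(\rho_k(a_i))_{i=1}^d,\qquad\omega_{s,k}=\rho_k(v_s^*\,\cdot\,v_s).
\]
By the claim, $u_{n+1}\in P$. For $w\in W$, the number $\omega_{s,k}(wa_i)=\rho_k(pv_s^*wa_iv_sp)$ is within $2\epsilon$ of $\rho_k(pv_s^*wv_sp\,a_i)$. By (\ref{excise}), the latter is within $2\eta$ of
\[
\omega_s(w)\rho_k(p^2a_i)=\omega_s(w)\,u^k_{n+1}(i).
\]
Take $w=x$ with $i=1$, and then $w=w_I$ with $i$ arbitrary. We find that $t$, $(u,u_{n+1})$ and the $\omega_{s,k}$ satisfy $(S_{n+1})$ with tolerance $5\eta$.
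\end{proof}

\begin{cors}\label{unital}
Let $B$ be unital, of finite nuclear dimension, and without finite-dimensional representations. Then:
\begin{enumerate}
\item[(i)] the full self-adjoint elements are dense among the self-adjoint elements;
\item[(ii)] if $a\in B_+$ is full, then $\her(a)$ contains two orthogonal positive elements which are full in $B$.
\end{enumerate}
\end{cors}

\begin{proof}
For (i), let $x$ be a self-adjoint contraction and $\epsilon>0$. Apply Proposition \ref{signs} with $\Lambda=\mathbb R$ and $\eta=\epsilon/2$. For each simple quotient we get $\omega_+(x+\epsilon h)>\omega_-(x+\epsilon h)$. So $x+\epsilon h$ is full, and it is within $C\epsilon$ of $x$.

For (ii), choose $\epsilon>0$ with $(a-\epsilon)_+$ full. Then $x=\min\{a/\epsilon,1\}$ has norm one in every simple quotient, so the proposition applies with $\Lambda=\{1\}$. By the Cauchy--Schwarz inequality, $|\omega_\pm(xhx)-\omega_\pm(h)|\le2C\sqrt\eta$, which is less than $1/2$ for small $\eta$. The positive and negative parts of $xhx\in\her(a)$ are then non-zero in every simple quotient.
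\end{proof}

\section{Full orthogonal elements}

We recall what we need about the Cuntz semigroup. For positive $a,b\in A\otimes\mathcal K$, write $a\precsim b$ if $a$ is a limit of elements $v^*bv$. The resulting equivalence classes $\cl a$ form an ordered semigroup $\Cu(A)$, with suprema of increasing sequences. Write $x'\ll\cl a$ if $x'\le\cl{(a-\epsilon)_+}$ for some $\epsilon>0$. Equivalently, every increasing sequence whose supremum dominates $\cl a$ eventually dominates $x'$. We use the following standard facts freely.
\begin{itemize}
\item If $s\le t$ are self-adjoint, then $s_+\precsim t_+$.
\item $\cl{a+b}\le\cl a+\cl b$, with equality if $ab=0$.
\item If $a\precsim b$ and $\epsilon>0$, then $(a-\epsilon)_+=v^*v$ for some $v$ with $vv^*\in\her(b)$.
\item If $a$ is in the closed ideal generated by $b$ and $x'\ll\cl a$, then $x'\le n\cl b$ for some $n$.
\end{itemize}

A \emph{functional} is a map $\lambda:\Cu(A)\to[0,\infty]$ preserving zero, sums, order and increasing suprema. The functionals are exactly the maps $d_\tau(a)=\lim_n\tau(a^{1/n})$ for lower semicontinuous $2$-quasitraces $\tau$, which need not be densely finite (\cite{ERS}). A tracial state on a hereditary subalgebra $D$ gives a functional on $\Cu(A)$, equal to $\infty$ off the ideal generated by $D$. If $A$ is unital and nuclear, then a functional with $\lambda(\cl1)=1$ comes from a tracial state (\cite{Ha}).

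\begin{thms}[{Robert, \cite[Theorem 1 and Lemma 1]{Ro1}}]\label{robert}
Let $\dn(A)\le m$, $\gamma>1$, and $x,y_0,\dots,y_m\in\Cu(A)$. If $\gamma\lambda(x)\le\lambda(y_i)$ for all $i$ and all functionals $\lambda$, then $x\le y_0+\dots+y_m$.
\end{thms}

\begin{props}[{Robert and Tikuisis, \cite[Proposition 3.2]{RT}}]\label{small}
Let $\dn(D)\le m$, and let $R\le R(D)$ be a positive integer. If $b\in D$ is strictly positive and $\epsilon>0$, then there is $c\in D_+$ such that
\[
\cl{(b-\epsilon)_+}\le R\cl c\le2(m+1)\cl b.
\]
\end{props}

We first deal with algebras that have no traces.

\begin{props}\label{traceless}
Let $B$ be unital, of finite nuclear dimension, and without tracial states. Then $1\oplus1\precsim a$ for every full $a\in B_+$. In particular, $\her(a)$ contains a square-zero partial isometry which is full in $B$.
\end{props}

\begin{proof}
Let $m=\dn(B)$. Since $R(B)=\infty$, repeated use of Corollary \ref{unital}(ii) gives full orthogonal positive elements $a_0,\dots,a_m\in\her(a)$. Every functional has $\lambda(\cl1)\in\{0,\infty\}$, and in the second case $\lambda(\cl{a_i})=\infty$ by fullness. Theorem \ref{robert} gives $2\cl1\le\sum_i\cl{a_i}\le\cl a$. So there are isometries $v_1,v_2$ with orthogonal range projections in $\her(a)$, and $v_1v_2^*$ is the required partial isometry.
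\end{proof}

The next lemma replaces the construction of Winter and of Robert and Tikuisis. As they do, we split the algebra into a part supporting an element $c$ of small trace and a complement. The complement can vanish, but only in a unital quotient without traces. There we repair it by borrowing from the first part.

\begin{lms}\label{split}
Let $D$ have finite nuclear dimension and a strictly positive element $b$. Let $c\in D_+$ satisfy $d_\tau(c)<1$ for every tracial state $\tau$ of $D$, and let $\delta>0$. There are orthogonal elements $b',b''\in D_+$ such that $b''$ is full and
\[
\cl{(c-4\delta)_+}\le2\cl{b'},\qquad\cl b\le\cl{b''}+\cl{(c-\delta)_+}.
\]
\end{lms}

\begin{proof}
Rescale $c$ so that $\delta=1$. Adjoin a new unit to obtain $\widetilde D$, and let $J$ be the closed ideal of $\widetilde D$ generated by $(1-c)_+$. This element lies in $1+D$, so $D$ maps onto $\widetilde D/J$. The image of $c$ there is invertible. Hence $\widetilde D/J$ has finite nuclear dimension and no tracial state.

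By Corollary \ref{unital}(i), there is a self-adjoint contraction $t\in D$ such that
\[
x=c+t-3
\]
is full modulo $J$. (If $J=\widetilde D$, take $t=0$.) Note that $x_+\in D$ and $c-4\le x\le c-2$.

Let $I$ be the closed ideal of $\widetilde D$ generated by $x_-$. It contains $J$, because $(2-c)_+\precsim x_-$. Modulo $I$, the element $x_+$ equals $x$ and so is full. By Proposition \ref{traceless} and lifting, there is a square-zero contraction $z\in\her(x_+)$ whose image in $\widetilde D/I$ is a full partial isometry. (If $I=\widetilde D$, take $z=0$.) Put $f=\min\{2zz^*,1\}$ and $g=(2zz^*-1)_+$, and define
\[
b'=(1-f)x_+(1-f)+z^*z,\qquad b''=g+x_-^{1/2}bx_-^{1/2}.
\]
We have $b'\in\her(x_+)$, $(1-f)g=0$ and $z^*zg=0$. Thus $b'b''=0$.

Suppose that an irreducible representation $\sigma$ of $D$ annihilates $b''$, and extend it to $\widetilde D$. Since $\sigma(b)$ is injective, $\sigma(x_-)=0$. So $\sigma$ factors through $\widetilde D/I$, where $g$ is full. This contradicts $\sigma(g)=0$, and therefore $b''$ is full.

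From $1\le2(1-f)^2+2f^2$ and $\cl f=\cl{z^*z}$ we get
\[
\cl{(c-4)_+}\le\cl{x_+}\le\cl{(1-f)x_+(1-f)}+\cl f\le2\cl{b'}.
\]
Finally, $x_-+(c-1)_+\ge(2-c)+(c-1)=1$. Multiplying on both sides by $b^{1/2}$ gives
\[
\cl b\le\cl{x_-^{1/2}bx_-^{1/2}}+\cl{(c-1)_+}\le\cl{b''}+\cl{(c-1)_+}.\qedhere
\]
\end{proof}

\begin{lms}\label{ped}
Let $R\le R(A)$ be a positive integer, and let $a$ be in the Pedersen ideal of $A$. There are $b\in A_+$ and $\epsilon>0$ such that $R(\her(b))\ge R$ and $a$ lies in the closed ideal generated by $(b-2\epsilon)_+$.
\end{lms}

\begin{proof}
Let $S$ be the set of finite sums of elements $\phi(1)$, where $\phi:\M_R\to A$ is completely positive of order zero. If $b\in S$, then a non-zero representation of $\her(b)$ is non-zero on one of the corresponding sets $\phi(\M_R)$. Hence $R(\her(b))\ge R$.

By Kadison's transitivity theorem and projectivity of the cone over $\M_R$, no irreducible representation of $A$ annihilates $S$. The closed ideals generated by the elements $(b-2\epsilon)_+$, for $b\in S$ and $\epsilon>0$, are directed upward. Their union is thus a dense ideal, and so contains the Pedersen ideal.
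\end{proof}

\begin{thms}\label{main}
Let $A$ be a $C^*$-algebra with $\dn(A)\le m$ and $R(A)\ge2m+3$. Then $A$ has two almost full orthogonal elements. In particular, Question \ref{rtq} has a positive answer.
\end{thms}

\begin{proof}
Put $R=2m+3$. Given $a$ in the Pedersen ideal, take $b$ and $\epsilon$ from Lemma \ref{ped}, and then $c\in D=\her(b)$ from Proposition \ref{small}. Every tracial state of $D$ has $d_\tau(c)\le(2m+2)/R<1$. There is $\delta>0$ with
\begin{equation}\label{cover}
\cl{(b-2\epsilon)_+}\le R\cl{(c-4\delta)_+}.
\end{equation}
Each of the elements $b'$ and $b''$ of Lemma \ref{split} generates a closed ideal containing $(b-2\epsilon)_+$, and hence $a$. For the last statement, an algebra with no elementary quotient has $R(A)=\infty$.
\end{proof}

\section{Comparison and the dimension-rank ratio}

In this section $\dn(A)\le m$, and
\[
L=3(m+1)^2,\qquad K=6(m+1)^3.
\]
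Write $\hat x$ for the function $\lambda\mapsto\lambda(x)$ on the set of all functionals. To improve Theorem \ref{robert} we cut $m+1$ small pieces out of one large element. Lemma \ref{split} ensures that the remainder stays infinite wherever the original element was.

\begin{lms}\label{piece}
Let $x'\ll x$ and $2L\hat x\le\hat y$ in $\Cu(A)$. There are $y',y''\in\Cu(A)$ and $n\in\mathbb N$ such that
\[
y'+y''\le y,\qquad\tfrac32\widehat{x'}\le\widehat{y'},\qquad y\le y''+Lx,\qquad y\le ny''.
\]
\end{lms}

\begin{proof}
We may assume that $A$ is stable, and write $x=\cl a$ and $y=\cl b$ with $a,b\in A_+$. Choose $\epsilon>0$ with $x'\le\cl{(a-2\epsilon)_+}$, and put $s=3(m+1)$. Theorem \ref{robert} gives $sx\le(m+1)y$. So there is an $(m+1)\times s$ matrix $v$ over $A$ with
\[
v^*v=1_s\otimes(a-\epsilon)_+,\qquad vv^*\in\M_{m+1}(\her(b)).
\]
Let $v_0,\dots,v_m$ be its rows, and put $c=\sum_iv_iv_i^*\in\her(b)$. Each class $\cl{v_iv_i^*}=\cl{v_i^*v_i}$ lies below both $\cl c$ and $sx$. Hence
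\[
\cl c\le Lx,\qquad s\cl{(a-\epsilon)_+}\le(m+1)\cl c.
\]
Choose $\delta>0$ with $sx'\le(m+1)\cl{(c-4\delta)_+}$.

Since $L\hat x\le\hat y/2$, every tracial state of $\her(b)$ has $d_\tau(c)\le1/2$. Apply Lemma \ref{split} to $\her(b)$, and put $y'=\cl{b'}$ and $y''=\cl{b''}$. The first three assertions follow at once. The last holds because $b''$ is full in $\her(b)$, so that $\cl{(c-\delta)_+}$ lies below a multiple of $y''$.
\end{proof}

\begin{props}\label{mult}
Let $x'\ll x$ and $\hat w+K\hat x\le\hat y$ in $\Cu(A)$. There is $r\in\Cu(A)$ with $x'+r\le y$ and $\hat w\le\hat r$. In particular, $K\hat x\le\hat y$ implies $x\le y$.
\end{props}

\begin{proof}
Suppose that $\hat w+jL\hat x\le\hat y$ for some $j\ge2$, and take $y',y''$ from Lemma \ref{piece}. We claim that
\[
\hat w+(j-1)L\hat x\le\widehat{y''}.
\]
This is clear at a functional with $\lambda(y'')=\infty$. Otherwise $\lambda(y)$ is finite, as $y\le ny''$. Then $\lambda(x)$ is finite too, and we may subtract $L\lambda(x)$ in the inequality $\lambda(y)\le\lambda(y'')+L\lambda(x)$.

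Since $K\ge(m+2)L$, this step can be carried out $m+1$ times. We obtain $y_0+\dots+y_m+r\le y$ with $\frac32\widehat{x'}\le\hat y_i$ and $\hat w\le\hat r$. By Theorem \ref{robert}, $x'\le y_0+\dots+y_m$. For the last statement, put $w=0$ and take the supremum over $x'\ll x$.
\end{proof}

To pass from a large ratio to a small gap we discard summands one at a time, as in the cancellation theory of projective modules. The same gap can be used at every step. We need two properties shared by all Cuntz semigroups, due respectively to R{\o}rdam and Winter (\cite{RW}) and to Robert (\cite{Ro2}):
\begin{itemize}
\item[(O5)] if $e'\ll e\le u$, then $e'+v\le u\le e+v$ for some $v$;
\item[(O6)] if $x'\ll x\le u+z$, then $x'\le e+f$ for some $e\le x,u$ and $f\le x,z$.
\end{itemize}

\begin{thms}\label{range}
Let $\dn(A)\le m$ and $x,y,z\in\Cu(A)$. If $x\le\sup_n nz$ and
\[
\hat x+18(m+1)^3\,\hat z\le\hat y,
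\]
then $x\le y$.
\end{thms}

\begin{proof}
Fix $x_0\ll x$, and choose $z'\ll z$ and $n\ge1$ with $x_0\le nz'$. The hypothesis reads $\hat x+3K\hat z\le\hat y$. So Proposition \ref{mult} gives $r$ with
\[
z'+r\le y,\qquad\hat x+2K\hat z\le\hat r.
\]
We claim that if $k\ge2$ and $x_0\le r+kz'$, then $x_0\le r+(k-1)z'$. Starting from $k=n$, this yields $x_0\le r+z'\le y$, and the theorem follows.

Let $x_1\ll x_2\ll x_0$, and put $u=r+(k-2)z'$. By (O6) there is $e\le x_0,u$ with $x_2\le e+2z'$. Then $x_1\le e'+2z'$ for some $e'\ll e$. Take $v$ from (O5), so that $e'+v\le u\le e+v$. For any functional $\lambda$,
\[
\lambda(e)+2K\lambda(z')\le\lambda(r)\le\lambda(e)+\lambda(v).
\]
If $\lambda(z')$ is finite, then so is $\lambda(e)\le n\lambda(z')$, and we get $2K\lambda(z')\le\lambda(v)$. If $\lambda(z')$ is infinite, then so is $\lambda(v+z')$. In both cases $K\lambda(2z')\le\lambda(v+z')$. Proposition \ref{mult} gives $2z'\le v+z'$, whence
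\[
x_1\le e'+v+z'\le u+z'=r+(k-1)z'.
\]
As $x_1\ll x_0$ was arbitrary, the claim is proved.
\end{proof}

\begin{cors}\label{radius}
Let $A$ be unital with $\dn(A)\le m$, and let $R\le R(A)$ be a positive integer. Let $a,b\in(A\otimes\mathcal K)_+$, with $b$ full. If
\[
d_\tau(a)+\frac{36(m+1)^4}{R}\le d_\tau(b)
\]
for every tracial state $\tau$, then $a\precsim b$.
\end{cors}

\begin{proof}
Proposition \ref{small} gives $z$ with $\cl1\le Rz\le2(m+1)\cl1$. We check the inequality of Theorem \ref{range} for $x=\cl a$ and $y=\cl b$. If $\lambda(\cl1)=0$, then $\lambda=0$. If $\lambda(\cl1)=\infty$, then $\lambda(y)=\infty$ by fullness. Any other functional is a multiple of $d_\tau$ for a tracial state $\tau$, and the hypothesis applies.
\end{proof}

The radius of comparison $\mathrm{rc}(A)$ of \cite{To1} is, for nuclear $A$, the infimum of those $r>0$ such that $a\precsim b$ whenever $a,b\in\M_\infty(A)_+$ and $d_\tau(a)+r<d_\tau(b)$ for all tracial states. If every quotient of $A$ is stably finite, then every non-zero quotient has a tracial state, so such a $b$ is automatically full. This proves (\ref{rc}). In particular, $\mathrm{rc}(A)=0$ if $A$ has, in addition, no finite-dimensional representation.

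Theorem \ref{main} can now be strengthened, at the price of a larger bound on $R(A)$.

\begin{cors}
Let $\dn(A)\le m$, $k\in\mathbb N$, and $R(A)\ge12k(m+1)^4$. For each $a$ in the Pedersen ideal, $A$ contains $k$ orthogonal and mutually equivalent positive elements, each generating a closed ideal which contains $a$.
\end{cors}

\begin{proof}
Choose $b$, $c$ and $\delta$ as in the proof of Theorem \ref{main}, with $R=12k(m+1)^4$. Proposition \ref{mult} gives $k\cl c\le\cl b$. So there is a row $v=(v_1,\dots,v_k)$ over $A$ with $v^*v=1_k\otimes(c-4\delta)_+$. By (\ref{cover}), the elements $v_iv_i^*$ are as required.
\end{proof}

\section{Locally finite nuclear dimension}

Theorem \ref{robert} does not pass to algebras of locally finite nuclear dimension, because the number of summands depends on the approximating subalgebra. Proposition \ref{traceless} has no such dependence.

We note that a subalgebra at distance less than one from the unit contains it. Locally finite nuclear dimension is preserved by tensoring with $\M_n$, $\mathcal K$ or $\mathrm C(\mathbb T)$. It also passes to corners, since a subalgebra which nearly contains a projection contains it after conjugation by a unitary close to $1$.

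\begin{thms}\label{local}
Let $A$ be a unital $C^*$-algebra with locally finite nuclear dimension and no tracial state. Then:
\begin{enumerate}
\item[(i)] $1\oplus1\precsim b$ for every full $b\in A_+$, and in particular $A$ is properly infinite;
\item[(ii)] $A$ is $\mathrm K_1$-injective.
\end{enumerate}
\end{thms}

\begin{proof}
There are a finite set and a tolerance such that no unital subalgebra containing the set to within the tolerance has a tracial state. Otherwise we could extend such traces to states of $A$, and a weak$^*$ cluster point would be tracial.

For (i), choose $\delta>0$ and $v_1,\dots,v_n\in A$ with $\sum_iv_i^*(b-\delta)_+v_i=1$. Take a unital subalgebra $B$ of finite nuclear dimension which nearly contains $b$, the $v_i$, and the finite set above. If the approximation is good enough, then $B$ has no tracial state and contains a positive $b'$ with $\|b-b'\|<\delta$ and $(b'-\delta)_+$ full in $B$. By Proposition \ref{traceless}, $1\oplus1\precsim(b'-\delta)_+\precsim b$.

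For (ii) we use the clutching argument of \cite{BRR}. Let $u\in A$ be a unitary with trivial $\mathrm K_1$-class, and let $(w_t)_{t\in[0,1]}$ be a unitary path in some $\M_n(A)$ from $1$ to $u\oplus1_{n-1}$. With $e=1\oplus0_{n-1}$, the loop $p_t=w_tew_t^*$ is a projection in $\mathrm C(\mathbb T,\M_n(A))$. Both $p$ and $e$ are full, so by (i), applied to this algebra, they are properly infinite. The loop $w_t(1-e)$ implements an equivalence of $1-e$ with $1-p$, so $[p]=[e]$ in $\mathrm K_0$.

Full properly infinite projections with the same $\mathrm K_0$-class are equivalent (\cite{C}). Thus there is a loop $v$ with $v^*v=e$ and $vv^*=p$. Now $v_t^*w_te$ is a path of unitaries in $e\M_n(A)e=A$ from $v_0^*$ to $v_0^*u$. Hence $u$ is homotopic to $1$.
\end{proof}

\begin{cors}\label{dich}
Let $A$ be a simple $C^*$-algebra with locally finite nuclear dimension. Then either $A$ is stably finite (that is, $A\otimes\mathcal K$ has no infinite projection) or $A$ is purely infinite.
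\end{cors}

\begin{proof}
Let $p\in A\otimes\mathcal K$ be an infinite projection. The corner $p(A\otimes\mathcal K)p$ is simple with infinite unit, so has no tracial state. By Theorem \ref{local}(i), $p\precsim b$ for each of its non-zero positive elements $b$. The corner is therefore purely infinite, and so is $A$.
\end{proof}

Our last result says that a simple algebra is regular when the ranks of its approximating subalgebras outgrow their dimensions, whatever kind of algebras these are.

\begin{thms}\label{growth}
Let $A$ be simple, separable, unital and infinite-dimensional. Suppose that, for every $\epsilon>0$, each finite subset of $A$ is within $\epsilon$ of a unital subalgebra $B$ of finite nuclear dimension with
\[
\frac{(\dn(B)+1)^4}{R(B)}<\epsilon.
\]
Then $A$ has strict comparison and is $\mathcal Z$-stable.
\end{thms}

\begin{proof}
Let $a,b\in\M_j(A)_+$ satisfy $(k+1)\cl a\le k\cl b$. We show that $a\precsim b$, and may assume $b\ne0$. Choose $N$ with $\cl1\le N\cl b$ and put $n=(k+1)N$. Then $n\cl a+\cl1\le n\cl b$.

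Given $0<\epsilon<1$, there are $\delta>0$ and a matrix $v$ over $A$ such that
\[
\big\|v^*\big(1_n\otimes(b-\delta)_+\big)v-\big((1_n\otimes a)\oplus1\big)\big\|<\epsilon.
\]
Choose $B$ with $36(\dn(B)+1)^4/R(B)<1/n$, and so close to the entries of $a$, $b$ and $v$ that the same inequality holds for matrices $a',b',v'$ over $B$, where $a',b'\ge0$, $\|a-a'\|<\epsilon$ and $\|b-b'\|<\delta$. In $\Cu(B)$ we then have
\[
n\cl{(a'-\epsilon)_+}+\cl1\le n\cl{(b'-\delta)_+}.
\]
So $(b'-\delta)_+$ is full, and Corollary \ref{radius} applies in $B$ to give
\[
(a-2\epsilon)_+\precsim(a'-\epsilon)_+\precsim(b'-\delta)_+\precsim b.
\]
Thus the Cuntz semigroup is almost unperforated, and $A$ has strict comparison (\cite{R2}).

Being locally approximated by nuclear algebras, $A$ is nuclear. For simple, separable, unital, infinite-dimensional nuclear algebras, strict comparison implies $\mathcal Z$-stability (\cite{O3}; see also \cite{Th} for the case of locally finite nuclear dimension).
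\end{proof}

We have not tried to optimise the constants. For homogeneous algebras over finite CW-complexes, the radius of comparison is close to $\dn(A)/(2R(A))$ (\cite[Theorem 6.6]{To1} and \cite{To2}). The dependence of (\ref{rc}) on $R(A)$ is therefore of the right order, and the exponent $4$ cannot be lowered past $1$. We do not know the best exponent.

\begin{qus}
Is there a universal constant $C$ such that Theorem \ref{range} holds with $C(m+1)$ in place of $18(m+1)^3$, and such that (\ref{rc}) holds with numerator $C(\dn(A)+1)$?
\end{qus}

\end{document}
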